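# A short proof of Aru's dimension formula for flow lines of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru computed the expected quantum Minkowski dimension of an SLE$_\kappa$ flow line, $0<\kappa<8$, with respect to the Liouville measure of the same field, and deduced that the KPZ relation fails for it. We give a short proof of this theorem and of his theorem on exponential moments of the winding. We stop the curve when it approaches a given square, and estimate the winding at that time by applying Itô's formula to two explicit functions.

## 1. Results and previous work

### Setting

Fix $0<\kappa<8$ and $0\le\gamma<2$, and put
$$
\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad \xi=2+\frac{\gamma^2}2,\qquad
\zeta(q)=\xi q-\frac{\gamma^2}{2}\Big(1-\frac\kappa4\Big)^2q^2 .
$$
The Minkowski and Hausdorff dimensions of SLE$_\kappa$ both equal $d_\kappa=1+\kappa/8$ [RS, B]. We use this only to interpret the result.

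Let $f_t$ be the centred Loewner maps of chordal SLE$_\kappa$ in the upper half-plane $\mathbb H$:
$$
df_t(z)=\frac{2\,dt}{f_t(z)}-\sqrt\kappa\,d\beta_t,\qquad f_0(z)=z,
$$
where $\beta$ is a standard Brownian motion with filtration $(\mathcal F_t)$. In Theorem 1, $D$ is the unit disc $\mathbb D$ and $m:D\to\mathbb H$ is a fixed Möbius map. In Theorem 2, $D=\mathbb H$ and $m$ is the identity.

Let $\eta$ be the corresponding curve in $D$, and let $F_t=f_t\circ m:D_t\to\mathbb H$. By [RS], $\eta$ is continuous, $D_t$ is a component of $D\setminus\eta[0,t]$, and $\eta[t,\infty)\subset\overline{D_t}$.

For $z\in D$ let $T_z=\inf\{t:z\notin D_t\}\in(0,\infty]$. For $t<T_z$, the conformal radius and the winding are
$$
R_t(z)=\operatorname{CR}(z,D_t)=\frac{2\operatorname{Im}F_t(z)}{|F_t'(z)|},\qquad W_t(z)=\arg f_t'(m(z)).
$$
The argument is continuous in $t$ and vanishes at $t=0$. Equivalently, it is the branch of $\arg f_t'$ that vanishes at infinity.

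Let $h$ be the Gaussian free field (GFF) on $\mathbb D$ coupled with $\eta$ as its flow line, or as its level line if $\kappa=4$. The coupling is recalled in Section 2. Let $\mu$ be the $\gamma$-Liouville measure of $h$, extended by zero outside $\mathbb D$. For $\varepsilon=2^{-n}$ set
$$
M_q(\varepsilon)=\sum_{S:\ S\cap\eta\ne\emptyset}\mu(S)^q,
$$
where $S$ ranges over dyadic squares of side $\varepsilon$. The *expected quantum Minkowski dimension* of $\eta$ is
$$
q_{M,E}=\inf\Big\{q\ge0:\ \limsup_{\varepsilon\to0}\mathbb E M_q(\varepsilon)<\infty\Big\}.
$$
The *quantum Hausdorff dimension* $q_H$ is defined like Hausdorff dimension, with a cover by small discs $B_i$ costing $\sum_i\mu(B_i)^q$.

For a set of dimension $d_\kappa$ independent of $h$, the KPZ relation [DS, RV] gives the quantum dimension $q_{\rm KPZ}\in(0,1)$ that solves $\xi q-\gamma^2q^2/2=d_\kappa$.

### The theorems

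**Theorem 1.** *For $q\in[0,1]$ and all small dyadic $\varepsilon$,*
$$
\mathbb E M_q(\varepsilon)\asymp\varepsilon^{\zeta(q)-d_\kappa},\tag{1}
$$
*with constants independent of $\varepsilon$. Consequently $q_{M,E}$ is the unique solution in $(0,1)$ of*
$$
d_\kappa=\Big(2+\frac{\gamma^2}2\Big)q-\frac{\gamma^2}2\Big(1-\frac\kappa4\Big)^2q^2 .
$$
*Moreover, $q_H\le q_{M,E}$ almost surely. If $\gamma>0$ then $q_{M,E}<q_{\rm KPZ}$, so the KPZ relation fails for both dimensions.*

**Theorem 2.** *Fix $z\in\mathbb H$, $C>1$ and $\Lambda>0$. The limits $R=\lim_{t\uparrow T_z}R_t(z)$ and $W=\lim_{t\uparrow T_z}W_t(z)$ exist almost surely. For all $\varepsilon<\varepsilon_0(z,\kappa,C)$ and all $|\lambda|\le\Lambda$,*
$$
\mathbb E\big[e^{\lambda W}\,\big|\,R\in[\varepsilon,C\varepsilon]\big]\asymp\big(\varepsilon/R_0(z)\big)^{-\kappa\lambda^2/8},
$$
*with constants depending only on $\kappa$, $\Lambda$ and $C$.*

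By the Carathéodory kernel theorem, $R$ is the conformal radius at $z$ of the component of $\mathbb H\setminus\eta$ containing $z$.

### Previous work

The dimension formula, its Hausdorff consequence and Theorem 2 are due to Aru [A, Theorems 1.1, 1.2 and Corollary 1.3]. I know of no other proof of them. For physics predictions of winding exponents, see [DB].

Aru first proves Theorem 2. He expands a singular diffusion in eigenfunctions and bounds all the eigenfunctions and their derivatives at the boundary. He then studies the conditioned diffusion on three time intervals, with a separate excursion argument for $\kappa=4$.

He deduces the dimension formula through a Whitney decomposition of the complement of the whole curve. This step also uses a Green's function estimate on Whitney squares, Kahane's convexity inequality, the SLE one-point estimate, and a proof that $\mu(\eta)=0$.

### What is new

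The contribution is the proof, which uses none of the tools just listed and treats all $\kappa\in(0,8)$ together. It rests on two observations.

1. **Stop the curve.** For a square of side $\varepsilon$, stop when the conformal radius at its centre reaches $4\varepsilon$ for the upper bound, or $\varepsilon/4$ for the lower bound. The region to be measured is then well inside the unexplored domain, so Koebe's theorem gives its mass up to constants. In particular, Theorem 1 no longer depends on Theorem 2.
2. **Use two explicit functions.** The generator weighted by the winding has the eigenfunction $e^{-\lambda x}\sin^{8/\kappa-1}x$. The function $1+\sin^bx$, with $b$ small, controls everything that happens at the singular endpoints.

The two-sided bound (1) is slightly more than is stated in [A].

The time change and diffusion of Section 3 are standard, as is the eigenfunction when $\lambda=0$ [B, LW]. The integral formula for the winding is in [A]. An exponential factor like ours appears in the partition function of two-sided radial SLE with spiral [KWW]. The usual route from such an eigenfunction to a one-point estimate is Girsanov's theorem followed by convergence to equilibrium for the tilted diffusion, as in [LW]. We replace it with one drift inequality of Foster–Lyapunov type (cf. [MT]).

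## 2. Standard inputs

Besides Itô calculus and the existence of the trace, we use three facts. The GFF is normalised so that its covariance has singularity $-\log|x-y|$.

**(I) The coupling** ([MS, Theorem 1.1]; see also [D, S]). For every finite stopping time $\sigma$, conditionally on $\mathcal F_\sigma$, the restriction of $h$ to $D_\sigma$ is a zero-boundary GFF on $D_\sigma$ plus the harmonic function
$$
\mathfrak h_\sigma=\frac\pi{\sqrt\kappa}-\frac2{\sqrt\kappa}\arg F_\sigma-\chi\arg F_\sigma' .
$$
This property defines the flow line coupling. For a general stopping time it holds on $\{\sigma<\infty\}$, as one sees by considering $\sigma\wedge n$.

Here $\arg F_\sigma\in(0,\pi)$ and $\arg F'_\sigma=W_\sigma+\arg m'$, and $\arg m'$ is bounded on $\mathbb D$. Hence $\mathfrak h_\sigma=-\chi W_\sigma+O(1)$, with a deterministic bound. Other conventions change the sign of $h$ or add a bounded harmonic function. Neither change affects the proof.

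**(II) The Liouville measure** ([DS, Propositions 1.1, 1.2, 2.1]). Let $g$ be a zero-boundary GFF on a bounded simply connected domain $U$, with circle averages $g_\delta$. Then $\mu_g=\lim\delta^{\gamma^2/2}e^{\gamma g_\delta(z)}dz$ exists almost surely along dyadic $\delta\to0$. The construction is local, and $\mu_{g+u}=e^{\gamma u}\mu_g$ for continuous $u$. For a conformal map $\Phi:\mathbb D\to U$ and Borel sets $A\subset U$, $A'\subset\mathbb D$,
$$
\mathbb E\mu_g(A)=\int_A\operatorname{CR}(z,U)^{\gamma^2/2}dz,\qquad
\mu_g(\Phi(A'))=\int_{A'}|\Phi'|^\xi\,d\mu_{g\circ\Phi}\quad\text{a.s.},
$$
and $g\circ\Phi$ is a zero-boundary GFF on $\mathbb D$.

**(III) Koebe's estimates** ([P, §1.3]). Let $\Phi$ be univalent on $\mathbb D$, with $\Phi(0)=z$ and $|\Phi'(0)|=r$. Then
$$
r/4\le\operatorname{dist}(z,\partial\Phi(\mathbb D))\le r,\qquad B(z,2r/9)\subset\Phi(\tfrac12\mathbb D)\subset B(z,2r).
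$$
Also, the complex function $\log\Phi'-\log\Phi'(0)$ is bounded on $\frac12\mathbb D$ by a universal constant.

## 3. The one-point estimate

### The diffusion

Fix $z\in D$ and write $Z=F_t(z)$, $Y=\operatorname{Im}Z$ and $\theta=\arg Z$. For $t<T_z$, the Loewner equation and Itô's formula give
$$
d\log Z=\frac{2-\kappa/2}{Z^2}\,dt-\frac{\sqrt\kappa}{Z}\,d\beta,\qquad
d\log F_t'(z)=-\frac{2\,dt}{Z^2},\qquad d\log Y=-\frac{2\,dt}{|Z|^2}.
$$
Hence $s=\log(R_0(z)/R_t(z))$ satisfies $ds=4\sin^2\theta\,|Z|^{-2}dt$. We use $s\in[0,\tau)$ as the time parameter, where $\tau$ corresponds to $T_z$, and write $w_s$ for the winding. Taking imaginary parts in the first two equations gives
$$
d\theta_s=\frac{\kappa-4}4\cot\theta_s\,ds+\frac{\sqrt\kappa}2\,d\hat\beta_s,\qquad w_s=\int_0^s\cot\theta_u\,du,\tag{2}
$$
where $\hat\beta$ is a standard Brownian motion and $\theta_0=\arg m(z)$.

The time $\tau$ is the exit time of this diffusion from $(0,\pi)$. Indeed,
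$$
d\log Y=-\frac{ds}{2\sin^2\theta},\qquad dt=\frac{Y^2\,ds}{4\sin^4\theta}.
$$
If $\tau<\infty$ and $\sin\theta$ were bounded below on $[0,\tau)$, we would get $T_z<\infty$ and $\inf_{t<T_z}Y>0$. The Loewner flow of $z$ would then continue past $T_z$, which is impossible.

Write $\mathbb P_x$ for the law of (2) started at $x$, and put
$$
a=\frac8\kappa-1>0,\qquad \nu=\nu(\lambda)=1-\frac\kappa8-\frac{\kappa\lambda^2}8,\qquad V_s=\int_0^{s\wedge\tau}|\cot\theta_u|\,du .
$$
The generator of $\theta$ is
$$
L=\frac\kappa8\big(\partial_x^2+(1-a)\cot x\,\partial_x\big).
$$
Let $\tau_n$ be the exit time from $(1/n,\pi-1/n)$. We always apply Itô's formula up to time $s\wedge\tau_n$, so the stochastic integrals have mean zero.

**Lemma 3.** *Fix $\Lambda>0$. For $|\lambda|\le\Lambda$, $x\in(0,\pi)$ and $s\ge0$,*
$$
\mathbb E_x e^{\Lambda V_s}\le2e^{Ks},\tag{3}
$$
$$
\sin^ax\ \lesssim\ e^{\nu s}\,\mathbb E_x\big[e^{\lambda w_s};\tau>s\big]\ \lesssim\ \sin^ax+e^{-s}.\tag{4}
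$$
*The constant $K$ and the implied constants depend only on $\kappa$ and $\Lambda$.*

**Proof.** *Step 1: a Lyapunov function.* Let $b=\frac12\min(a,1)$ and $\psi(x)=1+\sin^bx\in[1,2]$. Direct differentiation gives
$$
L\psi=-\frac{\kappa b}8\big(1+(a-b)\cot^2x\big)\sin^bx .\tag{5}
$$
Near $0$ and $\pi$ this is negative and of order $\sin^{b-2}x$, which dominates $|\cot x|$ because $b<1$. So $(L+\Lambda|\cot x|+2)\psi$ is negative outside a compact subinterval of $(0,\pi)$. By continuity there is $K>0$ with
$$
(L+\Lambda|\cot x|+2)\psi\le K\sin^ax\qquad\text{on }(0,\pi).\tag{6}
$$
Since $\sin^ax\le\psi(x)$, the process $e^{\Lambda V_s-Ks}\psi(\theta_s)$ has nonpositive drift. Hence $\mathbb E_xe^{\Lambda V_{s\wedge\tau_n}}\le2e^{Ks}$, and (3) follows by monotone convergence.

*Step 2: an eigenfunction.* Let $\phi(x)=e^{-\lambda x}\sin^ax$. Then
$$
\frac{\phi'}{\phi}=a\cot x-\lambda,\qquad \frac{\phi''}\phi=(a\cot x-\lambda)^2-a(1+\cot^2x),
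$$
and therefore
$$
\frac{L\phi}\phi=\frac\kappa8\big(\lambda^2-a-(a+1)\lambda\cot x\big)=-\nu-\lambda\cot x .
$$
Thus $e^{\nu s+\lambda w_s}\phi(\theta_s)$ has zero drift, and its value at $s\wedge\tau_n$ has mean $\phi(x)$.

For fixed $s$ these values are bounded by a constant times $e^{\Lambda V_s}$, which is integrable by (3). On $\{\tau\le s\}$ they tend to $0$ as $n\to\infty$, because $\phi$ vanishes at both endpoints. Dominated convergence gives $\mathbb E_x[e^{\nu s+\lambda w_s}\phi(\theta_s);\tau>s]=\phi(x)$. As $\phi\asymp\sin^a$,
$$
\mathbb E_x\big[e^{\nu s+\lambda w_s}\sin^a\theta_s;\tau>s\big]\asymp\sin^ax .\tag{7}
$$
Since $\sin\theta_s\le1$, this proves the lower bound in (4).

*Step 3: the upper bound.* By (6) and $\nu+1\le2$, the drift of $e^{(\nu+1)s+\lambda w_s}\psi(\theta_s)$ is at most $Ke^{(\nu+1)s+\lambda w_s}\sin^a\theta_s$. Using $1\le\psi\le2$ and then (7),
$$
\begin{aligned}
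e^{(\nu+1)s}\,\mathbb E_x\big[e^{\lambda w_s};\tau_n>s\big]
&\le2+K\int_0^se^u\,\mathbb E_x\big[e^{\nu u+\lambda w_u}\sin^a\theta_u;\tau>u\big]\,du\\
&\lesssim1+e^s\sin^ax .
\end{aligned}
$$
Let $n\to\infty$ and divide by $e^s$. ∎

## 4. Proof of Theorem 1

Fix $q\in[0,1]$ and take $\lambda=-\gamma\chi q$. Since $\kappa\chi^2=4(1-\kappa/4)^2$, the number $\nu=\nu(\lambda)$ satisfies
$$
\xi q+\nu-2=\zeta(q)-d_\kappa,\qquad\nu<1.\tag{8}
$$

For $z\in\mathbb D$ and $0<r<R_0(z)=1-|z|^2$, let
$$
\sigma_r=\inf\{t<T_z:R_t(z)\le r\},\qquad\inf\emptyset=\infty .
$$
On $\{\sigma_r<\infty\}$, let $\Phi:\mathbb D\to D_{\sigma_r}$ be the conformal map with $\Phi(0)=z$ and $\Phi'(0)=r$, and put $N_r=\Phi(\frac12\mathbb D)$.

**Lemma 4.** *Uniformly in $z$ and $r$,*
$$
\mathbb E\big[\mu(N_r)^q;\sigma_r<\infty\big]\lesssim r^{\xi q+\nu}R_0(z)^{-\nu}.
$$
*The reverse inequality holds uniformly for $|z|\le1/2$.*

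**Proof.** Write $\sigma=\sigma_r$ and condition on $\mathcal F_\sigma$, on the event $\{\sigma<\infty\}$. Apply (III) to the univalent maps $\Phi$ and $F_\sigma\circ\Phi$. It shows that $|\Phi'|\asymp r$ on $\frac12\mathbb D$. Since $F_\sigma'\circ\Phi=(F_\sigma\circ\Phi)'/\Phi'$, it also shows that $\arg F'_\sigma$ has universally bounded oscillation on $N_r$. Hence $\mathfrak h_\sigma=-\chi W_\sigma(z)+O(1)$ throughout $N_r$.

By (I), $g=h|_{D_\sigma}-\mathfrak h_\sigma$ is conditionally a zero-boundary GFF on $D_\sigma$. So (II) gives, with deterministic constants,
$$
\mu(N_r)\asymp r^\xi e^{-\gamma\chi W_\sigma(z)}X,\qquad X=\mu_{g\circ\Phi}(\tfrac12\mathbb D).
$$
Conditionally on $\mathcal F_\sigma$, the field $g\circ\Phi$ is a zero-boundary GFF on $\mathbb D$. Thus the conditional law of $X$ depends only on $\gamma$. Its mean is positive and finite by (II), and hence so is its $q$-th moment.

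With $s=\log(R_0(z)/r)$ we have $\{\sigma<\infty\}=\{\tau>s\}$ and $W_\sigma(z)=w_s$. Therefore
$$
\mathbb E\big[\mu(N_r)^q;\sigma<\infty\big]\asymp r^{\xi q}\,\mathbb E_{\arg m(z)}\big[e^{\lambda w_s};\tau>s\big].
$$
Now apply (4), noting that $\sin\arg m(z)$ is bounded below for $|z|\le1/2$. ∎

### Proof of (1)

For a dyadic square $S$ of side $\varepsilon$ and centre $z$, let $B_S=B(z,3\varepsilon/4)\supset S$. We prove the upper bound with $\mu(B_S)$ in place of $\mu(S)$, so that it also applies to covers by discs.

Call $S$ *interior* if $1-|z|>4\varepsilon$. For an interior square,
$$
\{\sigma_{\varepsilon/4}<\infty\}\subset\{\eta\cap S\neq\emptyset\}\subset\{\sigma_{4\varepsilon}<\infty\}.\tag{9}
$$

For the first inclusion, (III) gives a point of $\partial D_{\sigma_{\varepsilon/4}}$ within distance $\varepsilon/4$ of $z$. This point lies in $S$. It is not on $\partial\mathbb D$, so it is on $\eta$.

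For the second, let $t$ be the first time $\eta$ hits $\overline{B_S}$. For $u<t$, the disc $\overline{B_S}$ lies in one component of $\mathbb D\setminus\eta[0,u]$. That component contains $\eta(t)\in\overline{D_u}$, so it is $D_u$, and thus $u<T_z$. For $u$ close to $t$, (III) gives $R_u(z)\le4|\eta(u)-z|<4\varepsilon$. This proves (9).

By (III), $N_{\varepsilon/4}\subset B(z,\varepsilon/2)\subset S$ and $B_S\subset B(z,8\varepsilon/9)\subset N_{4\varepsilon}$ whenever these sets are defined. Together with (9), this gives
$$
\mathbf 1_{\{\sigma_{\varepsilon/4}<\infty\}}\,\mu(N_{\varepsilon/4})^q
\le\mathbf 1_{\{\eta\cap S\ne\emptyset\}}\,\mu(S)^q
\le\mathbf 1_{\{\eta\cap S\ne\emptyset\}}\,\mu(B_S)^q
\le\mathbf 1_{\{\sigma_{4\varepsilon}<\infty\}}\,\mu(N_{4\varepsilon})^q.\tag{10}
$$

*Lower bound.* For small $\varepsilon$ there are $\asymp\varepsilon^{-2}$ squares with $|z|\le1/2$, all of them interior. By (10) and Lemma 4, each contributes $\gtrsim\varepsilon^{\xi q+\nu}$. So $\mathbb EM_q(\varepsilon)\gtrsim\varepsilon^{\xi q+\nu-2}$.

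*Upper bound, interior squares.* On an interior square, $R_0$ is comparable to its value at the centre. By (10) and Lemma 4, these squares contribute at most a constant times
$$
\varepsilon^{\xi q+\nu-2}\int_{\mathbb D}(1-|z|^2)^{-\nu}\,dz .
$$
The integral is finite because $\nu<1$.

*Upper bound, other squares.* Only $O(1/\varepsilon)$ other squares meet $\overline{\mathbb D}$, and for each of them $R_0\lesssim\varepsilon$ on $B_S\cap\mathbb D$. Since $\mathfrak h_0$ is bounded, Jensen's inequality and (II) give
$$
\mathbb E[\mu(B_S)^q]\le\big(\mathbb E\mu(B_S)\big)^q\lesssim\varepsilon^{\xi q}.
$$
These squares contribute $\lesssim\varepsilon^{\xi q-1}\le\varepsilon^{\xi q+\nu-2}$. By (8), this proves (1).

### The dimensions

On $[0,1]$ we have $\zeta'\ge2-\gamma^2/2>0$. Also $\zeta(0)=0<d_\kappa<2\le\zeta(1)$. So $\zeta(q)=d_\kappa$ has a unique solution $q_*\in(0,1)$. By (1), $\mathbb EM_q(\varepsilon)$ diverges for $0\le q<q_*$ and stays bounded for $q=q_*$. Hence $q_{M,E}=q_*$.

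The discs $B_S$ with $S\cap\eta\neq\emptyset$ cover $\eta$. By the upper bound at $q=q_*$ and Fatou's lemma,
$$
\liminf_{\varepsilon\to0}\sum_{S\cap\eta\ne\emptyset}\mu(B_S)^{q_*}<\infty\qquad\text{almost surely.}
$$
Thus $\eta$ has finite $q_*$-dimensional quantum Hausdorff measure, and $q_H\le q_*$.

Finally, suppose $\gamma>0$. Since $(1-\kappa/4)^2<1$, we have $\zeta(q_{\rm KPZ})>d_\kappa$, and so $q_*<q_{\rm KPZ}$. ∎

## 5. Proof of Theorem 2

It remains to pass from a fixed time $s$ in (4) to the terminal time $\tau$.

By (5), $L(\sin^bx)$ is continuous and negative on $(0,\pi)$, and tends to $-\infty$ at the endpoints. So it is at most $-\delta$ for some $\delta>0$. Itô's formula gives $\delta\,\mathbb E_x[s\wedge\tau_n]\le\sin^bx$, and hence
$$
\mathbb E_x\tau\le\delta^{-1}\sin^bx .\tag{11}
$$
In particular $\tau<\infty$ almost surely, and by (3) the integral defining $w_\tau$ converges absolutely. So the limits $R=R_0(z)e^{-\tau}$ and $W=w_\tau$ exist.

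Fix $c>0$. We claim that
$$
p:=\inf_{x\in(0,\pi)}\mathbb P_x(\tau\le c)>0.
$$
By (11) and Markov's inequality, there is $\rho>0$ such that $\mathbb P_x(\tau\le c/2)\ge1/2$ for all $x\notin J=(\rho,\pi-\rho)$. On $J$ the drift in (2) is bounded in absolute value by some $A$. So, from any starting point in $J$, the diffusion leaves $J$ by time $c/2$ on the event
$$
\Big\{\tfrac{\sqrt\kappa}2\hat\beta_{c/2}>\pi+Ac/2\Big\}.
$$
This event has a fixed positive probability, and the strong Markov property proves the claim.

Now put $G_\lambda(x)=\mathbb E_x[e^{\lambda w_\tau};\tau\le c]$. By (3), $G_{\pm\lambda}\le2e^{Kc}$. By Cauchy–Schwarz, $G_\lambda G_{-\lambda}\ge p^2$. Hence $G_\lambda\asymp1$, uniformly in $x$ and in $|\lambda|\le\Lambda$.

Take $x=\arg z$. Whenever $e^{-s}\le\sin^ax$, the Markov property and (4) give
$$
\mathbb E_x\big[e^{\lambda w_\tau};\,s<\tau\le s+c\big]
=\mathbb E_x\big[e^{\lambda w_s}G_\lambda(\theta_s);\tau>s\big]
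\asymp e^{-\nu(\lambda)s}\sin^ax .
$$
This holds for each $c>0$, and $(s,s+c]\subset[s,s+c]\subset(s-1,s+c]$. So the same estimate holds for the event $\{s\le\tau\le s+c\}$ once $e^{1-s}\le\sin^ax$.

With $c=\log C$ and $s=\log\big(R_0(z)/(C\varepsilon)\big)$, that event is $\{R\in[\varepsilon,C\varepsilon]\}$. Dividing the estimate by its case $\lambda=0$ yields
$$
\mathbb E\big[e^{\lambda W}\,\big|\,R\in[\varepsilon,C\varepsilon]\big]\asymp e^{(\nu(0)-\nu(\lambda))s}=e^{\kappa\lambda^2s/8}\asymp\big(\varepsilon/R_0(z)\big)^{-\kappa\lambda^2/8}.\qquad∎
$$
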